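\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dt}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Unified Discrepancy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Laddha and Vempala proved a discrepancy bound that contains both Spencer's theorem and Banaszczyk's bound for the Koml\'os problem. We give a short, self-contained proof of their theorem, with smaller constants. Both halves follow from one partial coloring lemma. To prove the lemma, we minimize a sum of square roots of moment generating functions and apply the second derivative test.
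\end{abstract}

\section{Introduction}

Let $A$ be a real $m\times n$ matrix with rows $a_1,\dots,a_m$ and columns $A^1,\dots,A^n$. Its discrepancy is
\[
\disc(A)=\min_{x\in\{-1,1\}^n}\|Ax\|_\infty .
\]
When $A$ is the incidence matrix of a set system, this measures how evenly a two-coloring of the elements can split all the sets at once. Throughout, $n\ge2$ and logarithms are natural.

\paragraph{Spencer's problem.}
Any $m\ge n$ sets on $n$ elements have discrepancy $O(\sqrt{n\log(2m/n)})$, by work of Spencer~\cite{Spe} and Gluskin~\cite{Glu}. The classical proofs use partial colorings, which fix a constant fraction of the remaining signs in each phase. Reis and Song~\cite{RS} recently gave a direct proof that rounds the minimizer of a potential function.

\paragraph{Beck--Fiala and Koml\'os problems.}
Beck and Fiala~\cite{BF} studied set systems of bounded degree, and Koml\'os asked more generally about matrices with $\|A^j\|_2\le1$. For these, Banaszczyk~\cite{Ban98} proved the bound $O(\sqrt{\log n})$; see~\cite{AA,GSZ} for recent proofs through subgaussian colorings. In September 2026, Guo, Fang and Lu~\cite{GFL} obtained the conjectured bound $O(1)$. Karingula and Lovett~\cite{KL} then found an elementary proof, which constructs an almost translation-invariant distribution, lifts it once per column, and pulls it back (see also~\cite{Hol}).

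\paragraph{Algorithmic and combined approaches.}
Walks in the cube $[-1,1]^n$ attain the bounds of Spencer~\cite{Ban10,LM,LRR} and Banaszczyk~\cite{BDG,BG,LRR}. Bansal, Laddha and Vempala~\cite{BLV} treated the two together, using a walk guided by a barrier potential, and Pesenti and Vladu~\cite{PV} developed a related approach through regularization. The main theorem of~\cite{BLV} is the following.

\begin{thm}[{\cite[Theorem 1.1]{BLV}}]\label{thm:blv}
Suppose that $\|A^j\|_2\le L$ and $|a_i(j)|\le M$ for all $i,j$. Suppose also that $h:\R^+\to\R^+$ is non-increasing and
\begin{equation}\label{eq:h}
\sum_{j\in S}a_i(j)^2\le |S|\,h(|S|)\qquad\text{for all } i\in[m],\ S\subseteq[n].
\end{equation}
Let $p>1$ and $\beta=\int_0^{n-2}h(n-t)(n-t)^{-1/p}\,dt=\int_2^n h(u)u^{-1/p}\,du$. Then $\disc(A)\le 5b_0+2M$, where
\[
b_0=\min\Big(\sqrt{8(p+1)(48m)^{1/p}\beta},\ 250L\sqrt{\log(2m)}\Big).
\]
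\end{thm}

\subsection{Our results}

We prove Theorem~\ref{thm:blv} in the following sharper form.

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:blv},
\[
\disc(A)\le\min\Big(\sqrt{12p\,(15m)^{1/p}\beta}+2M,\ \ 4L\sqrt{\log(10m)}\Big).
\]
\end{thm}

Theorem~\ref{thm:blv} follows by comparing term by term, since $\log(10m)\le4\log(2m)$.

Both bounds come from Lemma~\ref{lem:main}. The second bound is one application of it, and the first is a telescoping sum of applications. We use only calculus and linear algebra.

\paragraph{What becomes simpler.}
The proof in~\cite{BLV} splits each row into small and large entries, runs a walk in two parameter regimes, tracks rows as they enter the potential, and bounds third-order errors to choose a step size. None of these steps occurs here. Today one could take the second bound from~\cite{KL}, which proves more than we do in that setting. But one would still need an unrelated argument for the first bound, and for general $h$ we know only of the one in~\cite{BLV}; the theorem of~\cite{RS} concerns constant $h$. Here one short lemma replaces both arguments. Like Theorem~\ref{thm:blv}, our result is an existence statement. The proof in~\cite{BLV} also supplies an efficient algorithm, and we make no claim about running time.

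\paragraph{Where the ideas come from.}
Examining a minimizer in place of a walk is the approach of Reis and Song~\cite{RS}. Holding large rows fixed goes back to~\cite{BF}, and holding tight rows fixed to~\cite{LM}. Exponential weights were used for both problems in~\cite{LRR}, and a moving barrier in~\cite{BLV}. Our eigenvalue count is that of~\cite{BDG,BG}. The moment generating function of independent rounding is Raghavan's pessimistic estimator~\cite{Rag}. Harvey and Olver~\cite{HO} used its concavity in special directions, and Bansal~\cite{Ban24} combined Chernoff-type bounds with linear constraints by a random walk. The ingredient we have not seen elsewhere is the \emph{square root} of this estimator. It replaces the quadratic correction $\sum_ja_i(j)^2(1-x(j)^2)$ used in~\cite{BDG,BLV}, and its Hessian obeys an exact identity that needs no bound on the entries.

\section{The Framework}

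Add the rows $a_{m+i}=-a_i$ for $i\in[m]$, so that $\|Ax\|_\infty=\max_i\dt{a_i}{x}$. From now on $i$ ranges over $[2m]$. For $x\in[-1,1]^n$, the \emph{alive} variables are $\V(x)=\{j:|x(j)|<1\}$. We write $\diag(G)$ for the diagonal part of a matrix $G$. We may assume $A\ne0$, so $L>0$.

\subsection{Example: Koml\'os setting}

This subsection is motivation only. Given $x\in[-1,1]^n$, let $\xi$ be a vector of independent signs with mean $x$, and put $P_i(x)=\E\,e^{2\lambda\dt{a_i}{\xi}}$. Since $\sum_iP_i$ is affine in each variable, we can round the variables one at a time without increasing it. This controls the rows of small norm. With $k$ variables alive, at most $k/4$ rows of $A$ have norm above $2L$ on them, and we would like to hold these rows fixed. However, doing so rules out the coordinate directions.

Square roots remove this obstacle. The Hessian of $\sum_i\sqrt{P_i}$ has the form $G-2\,\diag(G)$ with $G$ positive semidefinite. Such a matrix is nonpositive on a subspace of at least half the dimension, which leaves room for about $k/2$ linear constraints. We spend half of them on the large rows. We spend the other half on rows that have reached a barrier, and this is what yields Spencer's bound.

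\subsection{The General Framework}

\paragraph{Barriers.}
For $\lambda,s>0$, call $b\in\R$ a \emph{$(\lambda,s)$-barrier} for $x\in[-1,1]^n$ if
\[
\|Ax\|_\infty\le b\qquad\text{and}\qquad\sum_i e^{\lambda(\dt{a_i}{x}-b)}<\frac s4 .
\]
The exponents are nonpositive, so a barrier remains one when $\lambda$ increases. If $Ax=0$, then $0$ is a $(\lambda,10m)$-barrier for $x$ for every $\lambda$.

\paragraph{Row estimates.}
Given $\lambda>0$, define
\[
g_i(x)=\frac1{2\lambda}\sum_{j=1}^n\log\Big(\cosh\big(2\lambda a_i(j)\big)+x(j)\sinh\big(2\lambda a_i(j)\big)\Big),
\]
so that $e^{\lambda g_i}=\sqrt{P_i}$. This function is smooth and concave on a neighborhood of the cube.

\begin{lem}\label{lem:g}
For every $x\in[-1,1]^n$,
\begin{gather}
0\le g_i(x)-\dt{a_i}{x}\le\lambda\sum_{j\in\V(x)}a_i(j)^2,\label{eq:close}\\
\nabla^2e^{\lambda g_i}(x)=G_i-2\,\diag(G_i)\quad\text{for some positive semidefinite }G_i.\label{eq:hess}
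\end{gather}
\end{lem}

\begin{proof}
The first claim is Hoeffding's lemma. For $|z|\le1$, the function $\psi(\theta)=\log(\cosh\theta+z\sinh\theta)$ has $\psi(0)=0$, $\psi'(0)=z$ and $\psi''=1-(\psi')^2\in[0,1]$. So $0\le\psi(\theta)-\theta z\le\theta^2/2$, and the difference vanishes if $z=\pm1$. Summing over $j$ gives~\eqref{eq:close}.

For the second claim, $\partial_j^2g_i=-2\lambda(\partial_jg_i)^2$ and the mixed partial derivatives vanish. The chain rule gives~\eqref{eq:hess} with $G_i=\lambda^2e^{\lambda g_i}\,\nabla g_i\nabla g_i^{\top}$.
\end{proof}

\subsection{Analysis}

\paragraph{Roadmap of the proof.}
The next lemma says how far a barrier must move for the number of alive variables to drop below a target $s'$. The two bounds of Theorem~\ref{thm:main} come from two choices of targets.

\begin{lem}[Partial Coloring]\label{lem:main}
Let $b$ be a $(\lambda,s)$-barrier for $y$, let $0<s'\le s$, and put
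\[
\sigma^2=\min\Big(4L^2,\ \max_i\sum_{j\in\V(y)}a_i(j)^2\Big),
\qquad
b'=b+\lambda\sigma^2+\frac{\log(s/s')}{\lambda}.
\]
Then $b'$ is a $(\lambda,s')$-barrier for some $x\in[-1,1]^n$ with $|\V(x)|<s'$.
\end{lem}

\begin{proof}
Let $f_i(z)=\min\big(g_i(z),\,\dt{a_i}{z}+4\lambda L^2\big)$, and for $\delta>0$ define
\[
K=\{z\in[-1,1]^n: f_i(z)\le b'\text{ for all }i\},
\qquad
\Phi(z)=\sum_ie^{\lambda(f_i(z)-b')}+\delta\,(n-\|z\|_2^2).
\]
By~\eqref{eq:close}, $f_i(y)\le\dt{a_i}{y}+\lambda\sigma^2$. Hence $y\in K$, and
\[
\sum_ie^{\lambda(f_i(y)-b')}\le\frac{s'}{s}\sum_ie^{\lambda(\dt{a_i}{y}-b)}<\frac{s'}4 .
\]
Fix $\delta$ so small that $\Phi(y)<s'/4$, and let $x$ minimize $\Phi$ on the compact set $K$. Then $\Phi(x)<s'/4$. Since $\dt{a_i}{x}\le f_i(x)$ by~\eqref{eq:close}, $b'$ is a $(\lambda,s')$-barrier for $x$. Suppose for a contradiction that $k=|\V(x)|\ge s'$.

\medskip\noindent\textbf{Blocking large and tight rows.}
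Call row $i$ \emph{large} if $f_i(x)<g_i(x)$, and \emph{small} if $f_i(x)=g_i(x)$. By~\eqref{eq:close}, a large row has $\sum_{j\in\V(x)}a_i(j)^2>4L^2$. The alive columns of $A$ have total squared norm at most $kL^2$, so up to sign there are at most $k/4$ large rows. Call a small row \emph{tight} if $g_i(x)=b'$. Each tight row contributes $1$ to $\Phi(x)$, so there are fewer than $k/4$ of them. Therefore
\[
W=\big\{v\in\R^{\V(x)}:\ \dt{a_i}{v}=0\text{ for large }i,\ \ \dt{\nabla g_i(x)}{v}=0\text{ for tight }i\big\}
\]
has dimension greater than $k/2$.

Let $v\in W$ and let $|\tau|$ be small. Moving from $x$ to $x+\tau v$ keeps us in the cube and leaves $f_i$ unchanged on large rows. On small rows we have $f_i\le g_i\le b'$ at the new point, by concavity of $g_i$ if the row is tight and by continuity otherwise. So $x+\tau v\in K$, and the smooth function
\[
\Psi(z)=\sum_{i\text{ small}}e^{\lambda(g_i(z)-b')}-\delta\|z\|_2^2
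\]
satisfies $\Psi(x+\tau v)-\Psi(x)\ge\Phi(x+\tau v)-\Phi(x)\ge0$. Thus $v^\top\nabla^2\Psi(x)\,v\ge0$ for all $v\in W$.

\medskip\noindent\textbf{Counting eigenvalues.}
By~\eqref{eq:hess}, the restriction of $\nabla^2\Psi(x)$ to the alive coordinates is $G-2D$, where $G$ is a positive semidefinite $k\times k$ matrix and $D=\diag(G)+\delta I$. Since $v^\top Gv\ge2v^\top Dv$ on $W$, the positive semidefinite matrix $D^{-1/2}GD^{-1/2}$ has more than $k/2$ eigenvalues that are at least $2$. So its trace exceeds $k$. But its diagonal entries are $G_{jj}/(G_{jj}+\delta)<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The bound in terms of $L$.}
Apply Lemma~\ref{lem:main} with $y=0$, $b=0$, $s=10m$ and $s'=1$. The resulting point has no alive variables, so $\disc(A)\le4\lambda L^2+\log(10m)/\lambda$. The best choice of $\lambda$ gives $4L\sqrt{\log(10m)}$.

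\medskip\noindent\textbf{The bound in terms of $h$.}
Fix $\eta>0$. We maintain a point $y$, a number $s>|\V(y)|$, and an $(\eta s^{-1/p},s)$-barrier $b$ for $y$. Start with $s=10m$, $b=0$ and a vertex $y$ of the polytope $\{z\in[-1,1]^n:Az=0\}$. At a vertex the alive columns are linearly independent, so $|\V(y)|\le m<s$.

While $k=|\V(y)|\ge3$, apply Lemma~\ref{lem:main} with $s'=2k/3$ and $\lambda=\eta(s')^{-1/p}$, and replace $(y,s,b)$ by $(x,s',b')$. This is allowed because $s'<s$ and hence $\lambda>\eta s^{-1/p}$. By~\eqref{eq:h} and the monotonicity of $h$,
\[
\lambda\sigma^2\le\eta\,(3/2)^{1/p}\,k^{1-1/p}h(k)\le3\eta\,(3/2)^{1/p}\int_{2k/3}^kh(u)u^{-1/p}\,du .
\]
The inequality $\log r\le p\,(r^{1/p}-1)$ gives
\[
\frac{\log(s/s')}{\lambda}\le\frac p\eta\Big(s^{1/p}-(s')^{1/p}\Big).
\]
The next value of $k$ is less than $2k/3$. So the process stops, and the intervals $[2k/3,k]$ are disjoint subsets of $[2,n]$. The second estimate telescopes. At the end, therefore,
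\[
\|Ay\|_\infty\le b\le3\eta\,(3/2)^{1/p}\beta+\frac p\eta\,(10m)^{1/p}.
\]
At most two variables are still alive, and rounding each to a nearest sign adds at most $2M$ in total. Taking the infimum over $\eta$ gives $\disc(A)\le\sqrt{12p\,(15m)^{1/p}\beta}+2M$.
\end{proof}

\section{Applications}

\subsection{Set Coloring}
Let $A\in[-1,1]^{m\times n}$ with $m\ge n$. Take $M=1$, $h\equiv1$ and $p=\log(15m/n)>2$. Then $\beta\le2n^{1-1/p}$ and $(15m/n)^{1/p}=e$, so Theorem~\ref{thm:main} gives Spencer's bound in the form
\[
\disc(A)\le\sqrt{24e\,n\log(15m/n)}+2 .
\]

\subsection{Vector Balancing}
Let $\|A^j\|_2\le1$ for all $j$. A row of $\ell_1$-norm at most $1$ has discrepancy at most $1$ under every coloring. Any other row has squared $\ell_2$-norm greater than $1/n$, so there are at most $n^2$ such rows. Applied to these rows, Theorem~\ref{thm:main} gives Banaszczyk's bound in the form
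\[
\disc(A)\le4\sqrt{\log(10n^2)} .
\]

\begin{thebibliography}{99}\small

\bibitem{AA} I.~Aden-Ali. Optimal online discrepancy minimization in linear time. arXiv:2607.04388, 2026.

\bibitem{Ban98} W.~Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. \emph{Random Structures \& Algorithms}, 12(4):351--360, 1998.

\bibitem{Ban10} N.~Bansal. Constructive algorithms for discrepancy minimization. In \emph{FOCS}, pages 3--10, 2010.

\bibitem{Ban24} N.~Bansal. On a generalization of iterated and randomized rounding. \emph{Theory of Computing}, 20, 2024. arXiv:1811.01597.

\bibitem{BDG} N.~Bansal, D.~Dadush, and S.~Garg. An algorithm for Koml\'os conjecture matching Banaszczyk's bound. \emph{SIAM Journal on Computing}, 48(2):534--553, 2019.

\bibitem{BG} N.~Bansal and S.~Garg. Algorithmic discrepancy beyond partial coloring. In \emph{STOC}, 2017.

\bibitem{BLV} N.~Bansal, A.~Laddha, and S.~S. Vempala. A unified approach to discrepancy minimization. arXiv:2205.01023, 2022.

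\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3(1):1--8, 1981.

\bibitem{Glu} E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Mathematics of the USSR-Sbornik}, 64(1):85--96, 1989.

\bibitem{GSZ} H.~Guo, D.~A. Spielman, and X.~Zhang. Subgaussian vector balancing by an Ising model. arXiv:2610.18639, 2026.

\bibitem{GFL} S.~Guo, E.~X. Fang, and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.

\bibitem{HO} N.~J.~A. Harvey and N.~Olver. Pipage rounding, pessimistic estimators and matrix concentration. In \emph{SODA}, 2014. arXiv:1307.2274.

\bibitem{Hol} L.~Hollom. Proving the Koml\'os conjecture slowly. arXiv:2611.03427, 2026.

\bibitem{KL} S.~R. Karingula and S.~Lovett. An elementary proof of the Koml\'os conjecture. arXiv:2609.20979, 2026.

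\bibitem{LRR} A.~Levy, H.~Ramadas, and T.~Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. In \emph{IPCO}, pages 380--391, 2017.

\bibitem{LM} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM Journal on Computing}, 44(5):1573--1582, 2015.

\bibitem{PV} L.~Pesenti and A.~Vladu. Discrepancy minimization via regularization. In \emph{SODA}, pages 1734--1758, 2023.

\bibitem{Rag} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\bibitem{RS} V.~Reis and Z.~Song. Three standard deviations suffice while one does not. arXiv:2609.34471, 2026.

\bibitem{Spe} J.~Spencer. Six standard deviations suffice. \emph{Transactions of the American Mathematical Society}, 289(2):679--706, 1985.

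\end{thebibliography}

\end{document}
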